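\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,setspace,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}
\onehalfspacing

\begin{center}
{\Large\bf On Complexity of Jackiw-Teitelboim Gravity with Matter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We evaluate the ``complexity=action'' functional, with a cutoff behind the horizon, on two-sided solutions of Jackiw-Teitelboim gravity containing time dependent matter that obeys the null energy condition. The growth rate is expressed exactly through two null rays. For null dust with arbitrary left and right moving profiles we prove two results. First, when the Wheeler-DeWitt patch has a past tip and ends on the future cutoff, the rate exceeds $TS$ by at most $1/(8e^3G\ell)$. This constant is optimal, and the excess integrated over time is finite. Second, the rate tends to $TS$ whenever the boundary mass has a positive limit. Both results have counterparts for every positive dilaton potential.
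\end{abstract}

\section{Introduction}

The subject of this paper is the complexity of time dependent black holes in Jackiw-Teitelboim (JT) gravity \cite{Jackiw,Teitelboim}. We use the ``complexity=action'' (CA) proposal \cite{CA1,CA2},
\be
{\cal C}(t_L,t_R)=\frac{I(t_L,t_R)}{\pi\hbar},
\ee
where $I$ is the action of the Wheeler-DeWitt (WDW) patch anchored at the boundary times $t_L$ and $t_R$.

On the eternal JT black hole, the action of the full patch stops growing at late times \cite{Brown,Goto}. Growth can be restored by a boundary term inherited from a four dimensional Maxwell field \cite{Brown}. It can also be restored by ending the patch on a cutoff behind the horizon \cite{Akhavan}. Alishahiha \cite{Alishahiha} applied the second method to JT gravity, with a counter term on the cutoff surface. He found a late time rate equal to $TS$, the product of temperature and entropy. The rate approaches this value from above, so Lloyd's bound \cite{Lloyd} is violated, as it is in higher dimensions \cite{Carmi}. Other dilaton potentials were treated in \cite{Cai}, again for eternal black holes. Quantum corrections to observables of this type, in the thermofield double state, were recently studied in \cite{Miyaji}.

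For time dependent solutions, the CA computations we know of concern particular geometries. The closest to ours is that of Chapman, Marrochio and Myers \cite{CMM1,CMM2}, who treat one thin shell of any energy. There are also results for several shells \cite{CA2,Tanhayi} and for a solvable model of evaporation \cite{SST}. Energy conditions have been used to bound the late time action growth of stationary black holes \cite{Yang} and the growth of maximal volumes \cite{EF}. We are not aware of a bound on the action growth, or of a proof of its late time limit, that covers general two-sided solutions with matter.

Our aim is to supply both for the prescription of \cite{Alishahiha}. We first obtain an exact growth rate for any matter obeying the null energy condition. We then specialize to null dust, with arbitrary smooth profiles moving in both directions. Let $T$ and $S$ refer to the eternal black hole whose mass is the instantaneous mass $M(t_R)$ on the right boundary. Whenever the patch has the shape considered in \cite{Alishahiha}, we prove that
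\be\label{main1}
\frac{\partial I}{\partial t_R}\le TS+\frac{1}{8e^3G\ell},
\ee
where $\ell$ is the AdS radius. The constant cannot be lowered, and the total violation of the bound $TS$ is finite. With no assumption on the shape of the patch we prove that
\be\label{main2}
M(t_R)\to M_\infty>0\qquad\Longrightarrow\qquad \frac{\partial I}{\partial t_R}\to T_\infty S_\infty .
\ee
No rate of convergence is required of $M$, and the relaxation of the interior is derived rather than assumed. With reflecting boundary conditions $M$ is constant, so the hypothesis of \eqref{main2} holds automatically.

Section two contains the exact rate and the bound. In section three we prove the late time limit for a general two dimensional dilaton gravity. In the conclusions we compare the cutoff with the boundary term of \cite{Brown}.

\section{CA complexity for Jackiw-Teitelboim gravity with matter}

We set $\ell=1$ and use the normalization of \cite{Alishahiha}. The bulk action is
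\be\label{bulk}
I^{\rm bulk}=\frac{1}{8G}\int d^2x\sqrt{-g}\,\big(\Phi R+V(\phi)\big)+\int d^2x\sqrt{-g}\,{\cal L},\qquad \Phi=\phi_0+\phi ,
\ee
where $\phi_0\ge0$ is a constant and ${\cal L}$ is the matter Lagrangian. JT gravity has $V=2\phi$. We keep the symbol $V$, because the derivations use only that $V$ is smooth and is positive between the inner cutoff and the boundary, $0<\phi\le r_b$. The metric equation is
\be\label{eom}
g_{ab}\Big(\nabla^2\phi-\frac V2\Big)-\nabla_a\nabla_b\phi=4G\,T_{ab}.
\ee

By a two-sided solution we mean one with the following properties.
\begin{itemize}
\item[(a)] The null energy condition holds. By \eqref{eom}, $\phi$ is then a concave function of the affine parameter on every null ray.
\item[(b)] There are two timelike boundaries, on which $\phi$ equals the UV cutoff $r_b>0$ and $\nabla\phi$ is spacelike and points outwards. On each of them we use the future directed time $dt=d\tau_{\rm proper}/|\nabla\phi|$, which is assumed to take all real values. This is the Kodama time \cite{Kodama}. In vacuum it is the Schwarzschild time.
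\item[(c)] The spacetime is the development of a spacelike interval $\Sigma_0$ that joins the two boundaries and has $\phi>0$. It is smooth up to and including $\phi=0$, in the sense that null rays leaving the boundaries extend to $\phi=0$ and the patches defined below are compact.
\end{itemize}
In \cite{Alishahiha} the inner cutoff tends to $\phi=0$ as the UV cutoff is removed. We place it at $\phi=0$ from the start and keep $r_b$ finite. The patch ${\cal W}$ is thus the part with $\phi\ge0$ of the causal diamond spanned by the two anchor points.

The shape of ${\cal W}$ follows from concavity, by arguments familiar from spherical collapse \cite{Dafermos}. On a null ray leaving a boundary, $\phi$ decreases initially and hence forever. No such ray reaches the other boundary, so the anchor points are spacelike separated. Next take a point to the future of $\Sigma_0$ with $\phi\le0$. Both of its past null rays reach $\Sigma_0$ or a boundary, where $\phi>0$. Therefore $\phi$ is strictly decreasing along both future null directions at that point. It follows that the future cutoff surface is spacelike, and that a causal curve which crosses it does not return to $\phi>0$. The time reversed statements hold to the past of $\Sigma_0$.

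There are then two possibilities for the future null boundaries of ${\cal W}$. Either they meet at a \emph{tip} with $\phi>0$, or they both end on the future cutoff. The same alternative holds for the past null boundaries.

We use the same boundary terms as \cite{Alishahiha}, which are based on \cite{Lehner}. Let $k$ denote an affinely parametrized normal of a null boundary, and let $\phi_*$ be the value of $\phi$ at its inner end. Then
\be\label{action}
I=I^{\rm bulk}+I^{\rm GHY}+\frac{1}{4G}\bigg[\sum_{\rm joints}\epsilon\,\Phi\,a+\sum_{\rm null}\int_{\phi_*}^{r_b}d\phi\,\log|k\cdot\nabla\phi|+\phi_0\Lambda\bigg].
\ee
At a joint of two null boundaries $a=\log|k\cdot k'/2|$. At a joint on the cutoff, whose unit normal is $\hat n$, one has $a=\log|k\cdot\hat n|$. The sign $\epsilon$ is $-1$ at the two anchor points and $+1$ at the other joints. The Gibbons-Hawking-York term $I^{\rm GHY}$ lives on the cutoff surfaces. Finally, $\Lambda$ is the total length of the future and past cutoff surfaces inside ${\cal W}$, so that $\phi_0\Lambda$ is the counter term of \cite{Alishahiha}. The sum does not depend on the normalization of the vectors $k$.

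To differentiate \eqref{action} with respect to $t\equiv t_R$, we label the future directed rays leaving the right boundary by their starting time $v$. Since $\phi$ is strictly monotonic on them, $r=\phi$ is a good second coordinate, and
\be\label{metric}
ds^2=-wF\,dv^2+2w\,dv\,dr,\qquad 0\le r\le r_b,\qquad w(v,r_b)=1 .
\ee
The last condition is the definition of $t$ in (b). We write $\psi=\log w$, use a prime for $\partial_r$, and use a subscript $b$ for values at $r_b$. The outgoing null vector and its inaffinity are
\be\label{kappa}
n=\partial_v+\frac F2\,\partial_r,\qquad \nabla_nn=\kappa\,n,\qquad \kappa=n\psi+\frac{F'}2 .
\ee
A direct computation gives
\be\label{geom}
\sqrt{-g}=w,\qquad f\equiv(\nabla\phi)^2=\frac Fw,\qquad \nabla^2\phi=\frac{F'}w,\qquad wR=-2\kappa' .
\ee
The two null components of \eqref{eom} are
\be\label{null}
\psi'=4G\,T_{rr}\ge0,\qquad nF=\kappa F-8G\,T_{nn}\le\kappa F .
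\ee

The past directed rays, labelled by their starting time $u$, define a time reversed chart. We mark its quantities with a tilde, and they obey the same equations with $v$ replaced by $-u$. Near the boundary the metric can be written as $-e^{2\rho}du\,dv$. In these coordinates $\kappa=2\partial_v\rho$ and $\tilde\kappa=-2\partial_u\rho$, while $e^{2\rho}=F_b=\tilde F_b$ on the boundary. Hence
\be\label{kb}
\kappa_b-\tilde\kappa_b=\frac{d}{dt}\log F_b .
\ee

A star denotes the value at the inner end of a right null boundary. Note that $F_*<0$. At a tip this holds because $n$ is tangent to the left null boundary, along which $\phi$ decreases. On the cutoff it was shown above.

The terms of \eqref{action} in which $\phi_0$ multiplies $R$, the extrinsic curvature or $a$ add up to a constant. This is the Lorentzian Gauss-Bonnet theorem \cite{Sorkin}.\footnote{It can be checked with the formulas of this section. In units of $\phi_0/4G$, moving the future boundary changes the bulk term at the rate $\kappa_*-\kappa_b$. A tip contributes $-\kappa_*$. On the cutoff, the GHY term contributes $-\kappa_*+\frac12\partial_v\log|wF|$ and the joint contributes $-\frac12\partial_v\log|wF|$. The remaining $-\kappa_b$ and its time reverse $+\tilde\kappa_b$ cancel against the anchor joint by \eqref{kb}.} In those terms we may therefore replace $\Phi$ by $\phi$. The GHY term and the joints on the cutoff then vanish. We choose $k=dv$ on the future right boundary, so that $|k\cdot\nabla\phi|=1/w$, and we normalize the other three normals in the same way.

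Let us compute the change of $4GI$ caused by moving the future right boundary. Using $wR=-2\kappa'$ and integrating by parts, the bulk term changes at the rate
\be\label{d1}
r_*\kappa_*-r_b\kappa_b+\int_{r_*}^{r_b}dr\,\Big(\kappa+\frac12wV+4G\,w{\cal L}\Big).
\ee
The counter term on this boundary is $-\int_{r_*}^{r_b}\psi\,dr$. From \eqref{kappa} we have $\partial_v\psi=\kappa-\frac12F\psi'-\frac12F'$. Since $\psi_b=0$, another integration by parts gives the rate
\be\label{d2}
\psi_*\Big(\frac{dr_*}{dt}-\frac{F_*}2\Big)+\frac{F_b-F_*}2-\int_{r_*}^{r_b}dr\,\Big(\kappa+\frac12F'\psi\Big).
\ee

If the boundary ends on the cutoff, then $r_*=0$ identically. The only other contribution is $\phi_0\,d\Lambda/dt=\phi_0\sqrt{w_*|F_*|}$.

If it ends at a tip, the tip moves along $n$, so $dr_*/dt=F_*/2$. Let $k_L$ and $w_L$ refer to the left null boundary. At the tip $f=2(k\cdot\nabla\phi)(k_L\cdot\nabla\phi)/(k\cdot k_L)$, so the joint term equals $-r_*\log(|F_*|w_L)$. Writing $n=\gamma k_L$ along the left boundary, we have $|F_*|w_L=2|\gamma|$. Since $k_L$ is affine, $n\log|\gamma|=\kappa$. The counter term on the left boundary changes at the rate $\frac12F_*\log w_L$. These two terms together contribute
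\be\label{d3}
-r_*\kappa_*-\frac12F_*\log|F_*| .
\ee

In both cases the total is $\frac12F_b-r_b\kappa_b+{\cal G}$, where
\be\label{G}
{\cal G}=\frac{|F_*|}2+{\cal E}+\int_{r_*}^{r_b}dr\,\Big(\frac12wV-\frac12F'\log w+4G\,w{\cal L}\Big),
\ee
and the end point term is
\be\label{E}
{\cal E}=\begin{cases}\frac12|F_*|\log|F_*| & \text{at a tip},\\[3pt]
\frac12|F_*|\log w_*+\phi_0\sqrt{w_*|F_*|} & \text{on the cutoff}.\end{cases}
\ee
By time reversal, the past right boundary contributes $-\frac12F_b+r_b\tilde\kappa_b-\tilde{\cal G}$. The joint at the anchor point equals $r_b\log F_b$, and by \eqref{kb} its derivative cancels the terms containing $\kappa_b$ and $\tilde\kappa_b$. We conclude that
\be\label{rate0}
4G\,\frac{\partial I}{\partial t_R}={\cal G}-\tilde{\cal G}.
\ee
This holds for every two-sided solution, except at the times when a tip crosses the cutoff. The action is continuous at those times.

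From now on the matter is null dust, consisting of a left moving and a right moving stream with arbitrary smooth non-negative profiles. We use three of its properties: $T_{ab}$ is traceless, the matter does not couple to $\phi$, and ${\cal L}$ vanishes on shell \cite{CMM1}. The trace of \eqref{eom} and the dilaton equation $R=-V'$ then give
\be\label{dust}
F'=wV,\qquad 2\kappa'=wV' .
\ee
Now $\int_{r_*}^{r_b}wV\,dr=F_b+|F_*|$, and $w\le1$ by \eqref{null}. Therefore \eqref{rate0} becomes
\be\label{rate}
4G\,\frac{\partial I}{\partial t_R}={\cal F}-\tilde{\cal F},\qquad
{\cal F}=|F_*|+{\cal E}+\frac12\int_{r_*}^{r_b}dr\,Vw\,|\log w| .
\ee

As a check, take the eternal JT black hole, where $w=1$ and $F=f=r^2-r_h^2$. If the patch ends on the future cutoff and has a past tip at $r_m$, then
\be\label{vac}
4G\,\frac{\partial I}{\partial t_R}=\phi_0r_h+r_m^2+\frac{r_m^2-r_h^2}{2}\log|f(r_m)| ,
\ee
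which is the result of \cite{Alishahiha}. In the limit of a thin shell, $F$ is continuous along a ray and $w$ jumps by the ratio of the values of $f$ on the two sides. This ratio is the factor that appears throughout \cite{CMM2}.

We next collect some consequences of the equations of motion. Put $W(r)=\int_0^rV$, and define the boundary mass $M=m/8G$ by $F_b=W(r_b)-m$. Integrating the first equation in \eqref{dust} gives
\be\label{F}
F(v,r)=W(r)-m(v)+\int_r^{r_b}V(1-w)\,dr .
\ee
In particular
\be\label{D}
0<|F(v,0)|=m-D,\qquad D(v)\equiv\int_0^{r_b}V(1-w)\,dr\ge0 .
\ee
Integrating the second equation by parts gives
\be
2\kappa=\big(2\kappa_b-V(r_b)\big)+wV+\int_r^{r_b}Vw'\,dr .
\ee
The bracket equals $F_b\psi'_b$, which is non-negative. Let $V_{\min}(r)$ be the minimum of $V$ on $[r,r_b]$. Since $w'\ge0$, we obtain
\be\label{mono}
\kappa\ge\frac12V_{\min}(r)\ge0,\qquad n\psi\ge\frac12\int_r^{r_b}Vw'\,dr\ge0 .
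\ee

Two facts follow. First, by \eqref{null} and \eqref{mono}, once $F<0$ on an outgoing ray, $|F|$ cannot decrease along it. Such a ray reaches $r=0$ after a finite interval of $v$. Applying this to the left null boundary, we see that after a finite time $t_R$ the patch ends on the future cutoff, and it does so from then on. Second, a past tip obeys
\be\label{tip}
\frac{d\tilde r_*}{dt}=\frac{|\tilde F_*|}2>0,\qquad \frac{d}{dt}\log|\tilde F_*|\le-\frac12V_{\min}(\tilde r_*).
\ee
Thus a past tip, once present, persists, and $|\tilde F_*|$ decays exponentially.

We can now bound the rate. Define
\be\label{Gamma}
\Gamma(m)=\frac{m+\phi_0\sqrt m}{4G}=2M+\phi_0\sqrt{\frac{M}{2G}} .
\ee
In JT gravity $T=\sqrt m/2\pi$ and $S=\pi(\phi_0+\sqrt m)/2G$, so $\Gamma=TS$. Suppose the patch ends on the future cutoff. Using \eqref{D}, $w_*\le1$ and $w|\log w|\le1-w$, we find
\be\label{fut}
{\cal F}\le m+\phi_0\sqrt m-\frac D2 .
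\ee
Suppose also that there is a past tip. Dropping the non-negative integral in $\tilde{\cal F}$ gives
\be\label{g}
-\tilde{\cal F}\le g\big(|\tilde F_*|\big),\qquad g(x)=-x\Big(1+\frac12\log x\Big).
\ee
The maximum of $g$ is $1/(2e^3)$, attained at $x=e^{-3}$. We have proved that
\be\label{bound}
\boxed{\ \frac{\partial I}{\partial t_R}\le\Gamma\big(m(t_R)\big)+\frac{1}{8e^3G}\ }
\ee
for every two-sided solution with null dust, whenever the patch has a past tip and ends on the future cutoff. Restoring $\ell$ gives \eqref{main1}.

Equality holds if and only if no matter crosses the two right null boundaries and $|\tilde F_*|=e^{-3}$. For the eternal JT black hole with $r_b\to\infty$, the patch has the required shape for all $t_L+t_R>0$, and $|f(r_m)|$ runs from $r_h^2$ to zero. The bound is therefore attained for every $r_h^2>e^{-3}$ once $r_b$ is large enough. In other words, no matter distribution produces a larger violation than the vacuum does.

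The violation is also finite in total. Let the patch have this shape at time $t_1$, and hence at all later times. By \eqref{tip}, $x=|\tilde F_*|$ decreases, with $dt\le 2|dx|/(xV_1)$, where $V_1=V_{\min}(\tilde r_*(t_1))$. The function $g$ is positive only for $x<e^{-2}$, and $\int_0^{e^{-2}}g(x)\,dx/x=1/(2e^2)$. Writing $y_+=\max(y,0)$, we get
\be\label{total}
\int_{t_1}^{\infty}dt_R\,\Big(\frac{\partial I}{\partial t_R}-\Gamma\big(m(t_R)\big)\Big)_+\le\frac{1}{4e^2G\,V_1}.
\ee
In JT gravity the right hand side is $1/(8e^2G\,\tilde r_*(t_1))$. For the eternal black hole $d\log x/dt=-r_m$. If $t_1$ is the time at which $x=e^{-2}$, the ratio of the two sides of \eqref{total} therefore tends to one as $r_h\to\infty$.

Finally, the patch may end on both cutoffs. In that case $|\tilde F_*|=\tilde w_*|f_*|$, where $f_*$ is the value of $(\nabla\phi)^2$ at the end of the past right boundary. Then
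\be
-\tilde{\cal F}\le-\tilde w_*|f_*|\Big(1+\frac{\phi_0}{\sqrt{|f_*|}}+\frac12\log\tilde w_*\Big).
\ee
Maximizing over $\tilde w_*$ and using \eqref{fut} gives
\be\label{both}
\frac{\partial I}{\partial t_R}\le\Gamma\big(m(t_R)\big)+\frac{|f_*|}{8e^3G}\,\exp\Big(-\frac{2\phi_0}{\sqrt{|f_*|}}\Big).
\ee
This excess depends on the state, but it is exponentially small in the near extremal regime $\phi_0\gg\sqrt{|f_*|}$.

\section{CA complexity for a general 2D gravity at late times}

Let $V$ now be any smooth potential that is positive for $0<\phi\le r_b$. All the equations and inequalities of the previous section that were not specialized to $V=2\phi$ apply to it. Consider a two-sided solution with null dust, and assume only that $m(t)\to m_\infty>0$ on the right boundary. Define $r_\infty$ by $W(r_\infty)=m_\infty$. We fix $t_L$ and study the two terms of \eqref{rate} in turn.

We start with the future boundary, which ends on the cutoff at late times. Since $F<0$ and $\psi'\ge0$ at $r=0$, the inequality \eqref{mono} gives
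\be\label{w0}
\partial_v\psi(v,0)=n\psi-\frac12F\psi'\ \ge\ \frac12\int_0^{r_b}Vw'\,dr\ \ge0 .
\ee
Thus $w(v,0)$ is non-decreasing. Because $\psi\le0$, the integral on the right hand side is an integrable function of $v$ at late times.

Choose $\varepsilon>0$ and $r_1>0$ so small that $W(r_1)+\varepsilon W(r_b)<m_\infty/2$. The integral in \eqref{w0} is at least $V_{\min}(r_1)\,(1-w(v,r_1))$. Hence there is a time $v$ at which $w(v,r_1)>1-\varepsilon$ and $m(v)>m_\infty/2$. By \eqref{F}, $F(v,r_1)<0$ at that time. The outgoing ray through this point therefore reaches $r=0$, and by \eqref{mono} $w$ does not decrease along it. So $w(v,0)$ eventually exceeds $1-\varepsilon$. Since $\varepsilon$ can be arbitrarily small and $w(v,0)\le w\le1$, we find
\be\label{limfut}
w\to1\ \text{uniformly in }r,\qquad D\to0,\qquad {\cal F}\to m_\infty+\phi_0\sqrt{m_\infty}.
\ee

We turn to the past boundary, and first show that
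\be\label{limend}
\tilde F_*\to0,\qquad\tilde{\cal E}\to0 .
\ee
If a past tip ever appears, this follows from \eqref{tip}. Otherwise the end point stays on the past cutoff. It then moves along a fixed compact arc, towards the end point of the left boundary. On this arc $|f|$ is bounded above and away from zero. The end point covers proper length at the rate $\tilde w_*\sqrt{|f_*|}$, so $\tilde w_*$ is integrable in $t$. It is also non-increasing, by the time reverse of \eqref{w0}. Hence $\tilde w_*\to0$, and \eqref{limend} follows from $\tilde F_*=\tilde w_*f_*$.

It remains to control the integral in $\tilde{\cal F}$. Here $\tilde w$ need not tend to one, because a late past directed ray runs close to the horizon and crosses the infalling matter at a large boost. We extend $\tilde w$ by zero for $r<\tilde r_*$ and claim that it tends to a step function:
\be\label{step}
\int_0^{r_b}dr\,V\,\big|\tilde w(t,r)-\theta(r-r_\infty)\big|\to0 .
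\ee

Fix a time $s$ and let $t>s$. In the chart \eqref{metric}, the past ray from $t$ is the curve $dr/dv=F/2$ ending at $(t,r_b)$. We have $F>0$ on it, since $\phi$ decreases strictly towards the past. It therefore cannot reach $r=0$, where $F<0$, and it crosses $v=s$ at some $r_s(t)>0$. Moreover $r_s>\tilde r_*$, because $f>0$ down to the crossing while $f<0$ at the end point. From $F(s,r_s)>0$ and \eqref{F} we get
\be\label{rs}
W(r_s)>m(s)-D(s).
\ee

Let $\tilde F_s$ and $\tilde w_s$ be the values at the crossing. We have $dr_s/dt=-\tilde F_s/2<0$, so $r_s$ converges and $\tilde F_s$ is integrable in $t$. In addition, $\tilde F_s=\tilde w_s\,f(s,r_s)$. The first factor is non-increasing by the time reverse of \eqref{mono}, and the second converges by continuity. Thus $\tilde F_s$ has a limit, which must be zero.

Equations \eqref{dust} and \eqref{F} in the time reversed chart now give
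\be
\int_{\tilde r_*}^{r_s}V\tilde w\,dr=\tilde F_s-\tilde F_*\to0,\qquad
0\le\int_{r_s}^{r_b}V(1-\tilde w)\,dr=m(t)-W(r_s)+\tilde F_s .
\ee
Put $\delta(s)=m_\infty-m(s)+D(s)$. By \eqref{rs}, the second integral tends to $m_\infty-\lim W(r_s)$, which lies in $[0,\delta(s)]$. Moving the step from $r_s$ to $r_\infty$ costs $|W(r_s)-m_\infty|$, which has the same limit. The upper limit of the integral in \eqref{step} is therefore at most $2\delta(s)$. By \eqref{limfut}, $\delta(s)\to0$ as $s\to\infty$, which proves \eqref{step}.

The function $x|\log x|$ is continuous on $[0,1]$ and vanishes at both ends. So \eqref{step} and bounded convergence imply $\int V\tilde w|\log\tilde w|\,dr\to0$. Together with \eqref{limend} this gives $\tilde{\cal F}\to0$, and we arrive at
\be\label{limit}
\boxed{\ \lim_{t_R\to\infty}\frac{\partial I}{\partial t_R}=\Gamma(m_\infty)=2M_\infty+\phi_0\sqrt{\frac{M_\infty}{2G}}\ }
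\ee
For JT gravity this is \eqref{main2}.

The convergence is uniform for all $t_L$ later than a fixed time. Indeed, increasing $t_L$ does not affect a future right boundary that already ends on the cutoff, and it can only shorten the past one. The integral in $\tilde{\cal F}$ then does not increase. Neither does $|\tilde F_*|$, because $\tilde F'\ge0$. The end point term is either unchanged or equal to $\frac12|\tilde F_*|\log|\tilde F_*|$, and so tends to zero uniformly. If both masses converge to positive limits, it follows that along $t_L=t_R=\tau/2$ the rate $dI/d\tau$ tends to the average of the two values of $\Gamma$.

The limit \eqref{limit} also holds for a free massless scalar, ${\cal L}=-\frac12(\nabla\chi)^2$, provided the ingoing flux $(n\chi)^2$ is bounded on the right boundary. Equations \eqref{dust} are unchanged, so we need only show that the two integrals of ${\cal L}$ in \eqref{rate0} tend to zero. We have $w{\cal L}=-\chi'\,n\chi$, and by the wave equation $n\chi$ is constant on each future boundary. Each integral is therefore a product of $n\chi$, or of $\tilde n\chi$, with the change $\Delta\chi$ along the ray.

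On the future boundary, $T_{rr}=\chi'^2$ and the Cauchy-Schwarz inequality give $|\Delta\chi|^2\le r_b|\log w_*|/4G$, which tends to zero. On the past boundary $\Delta\chi=O(t)$. This is because $n\chi$ is bounded for $v\ge s$, and the rest of the ray lies in the compact patch anchored at $t_R=s$. Evaluating $\tilde n\chi$ at the crossing gives $\tilde n\chi=\frac12\tilde F_s\,\chi'(s,r_s)=O(\tilde F_s)$. The time reverse of \eqref{null} then reads
\be
\frac{d\tilde F_s}{dt}=-\tilde\kappa\tilde F_s+O(\tilde F_s^2).
\ee
Since $F(s,0)<0<F(s,r_s)$, the radius $r_s$ stays away from zero, and so does $\tilde\kappa$ by \eqref{mono}. As $\tilde F_s\to0$, it decays exponentially. Hence the second integral tends to zero as well.

As an example, take the potential of the reduced Reissner-Nordstr\"om black hole \cite{Navarro}. In units where the radius of the AdS$_2$ throat is one, and with $z=\sqrt{2\Phi}$, we have
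\be
V=Q^3\Big(\frac1z-\frac{Q^2}{z^3}\Big),\qquad \phi_0=\frac{Q^2}2,\qquad W=\frac{Q^3(z-Q)^2}{z}.
\ee
This potential is positive for all $\phi>0$. In \cite{Alishahiha} it was expanded to first order in $\phi$. Our results apply at any distance from extremality, for a black hole in a cavity. If the final horizon is at $z=z_h$, the limiting rate is
\be
\Gamma=\frac{Q^3}{4G}\bigg(\frac{(z_h-Q)^2}{z_h}+\frac{z_h-Q}{2}\sqrt{\frac{Q}{z_h}}\bigg).
\ee
To first order in $z_h-Q$ this equals $S_0T$, where $S_0=\pi Q^2/4G$ and $T=V/4\pi$ is evaluated at the horizon.

\section{Conclusions}

We have extended the cutoff computation of CA complexity from the eternal JT black hole to two-sided solutions with matter, for any positive dilaton potential. The rate \eqref{rate0} is exact. For null dust it obeys the sharp bound \eqref{bound} and converges to the value \eqref{limit}, which depends only on the final mass. The past null boundary is the only possible source of a violation of Lloyd's bound, since the future one always satisfies \eqref{fut}. The constants in \eqref{bound} and \eqref{total} do depend on the length scale in the null counter term. Changing that scale from $\ell$ to $\ell_{\rm ct}$ multiplies both by $\ell^2/\ell_{\rm ct}^2$.

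Our estimates also bear on a question raised at the end of \cite{Alishahiha}. To leading order near extremality, the boundary term of \cite{Brown} evaluated on the patch is $\phi_0{\rm Vol}({\cal W})/4G$. It was observed in \cite{Alishahiha} that, for the eternal black hole, this grows at the same late time rate as the counter term $\phi_0\Lambda/4G$. For any solution covered by section three, \eqref{limfut}, \eqref{limend} and \eqref{step} give
\be
\frac{\partial\,{\rm Vol}({\cal W})}{\partial t_R}=\int_0^{r_b}(w-\tilde w)\,dr\to r_\infty,\qquad
\frac{\partial\Lambda}{\partial t_R}\to\sqrt{m_\infty}.
\ee
In JT gravity $r_\infty=\sqrt{m_\infty}$. The two terms therefore have the same late time rate in all of these solutions, not only in the thermofield double.

The analysis is classical and relies on the null energy condition. The bounds also use matter with vanishing trace and vanishing on-shell Lagrangian, and they do not cover the early period in which the patch still has a future tip. Since \eqref{rate0} holds for massive matter as well, it offers a starting point for removing the restriction on the trace. Including Hawking radiation would require a replacement for the concavity of the dilaton, which we have used throughout.

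\end{document}
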